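\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conventions}[lemma]{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Generators of matroid toric ideals]{Nearly tight sets and the generators\\ of matroid toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White's conjecture predicts that quadrics generate the toric ideal of every matroid. This paper restricts the multidegrees in which the conjecture can fail. Given $k \geq 3$ bases, we define the slack of a set to be $k$ times its rank minus the number of times the bases meet it. After a reduction to minors, we prove that a minimal generator of degree $k$ forces $k$ pairwise disjoint sets of slack one, both in the matroid and in its dual. No representability is assumed. In particular, two triples of bases with the same union are connected by quadratic moves unless both configurations occur. We do not settle the remaining multidegrees.
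\end{abstract}

\maketitle

\section{Introduction}

The equations of a toric variety record the ways in which a lattice point can be written as a sum of others. For the base polytope of a matroid, they record the ways in which a multiset can be split into bases. The conjecture of White~\cite{White}, in its quadratic form, asserts that any two such splittings are connected by moves that change only two bases at a time. The goal of this paper is to prove this assertion for arbitrary matroids under a numerical condition on the multiset. The result falls short of the full conjecture, and Remark~\ref{rem:limit} explains where the argument stops.

To state the results, let $M$ be a matroid on a finite set $G$, and let $\Bbbk$ be a field. The toric ideal $I_M$ is the kernel of the map
\[
\Bbbk[y_B : B \text{ is a basis of } M] \longrightarrow \Bbbk[x_e : e \in G], \qquad y_B \longmapsto \prod_{e \in B} x_e .
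\]
A monomial $y_{B_1} \dotsm y_{B_k}$ has degree $k$, and its multidegree $w \in \mathbb{N}^G$ is the sum of the indicator vectors of the $B_i$. The \emph{slack} of a subset $Z \subseteq G$ is the nonnegative integer
\[
s(Z) := k \rk(Z) - \sum_{e \in Z} w_e .
\]
We call $w$ \emph{irreducible} if every nonempty proper subset of $G$ has positive slack. A set of slack zero splits the problem between two minors, so White's conjecture only needs to be checked in irreducible multidegrees; see Lemma~\ref{lem:reduce}. We prove the following:

\begin{theorem}\label{thm:1}
Let $M$ be any matroid, and suppose that $I_M$ has a minimal generator of degree $k \geq 3$ whose multidegree is irreducible. Then $G$ contains
\begin{enumerate}
\item $k$ pairwise disjoint sets of slack one, and
\item $k$ sets of slack one whose complements are pairwise disjoint.
\end{enumerate}
\end{theorem}

A \emph{quadratic move} on a list of bases replaces two of them by two bases with the same multiset union. For three bases, Theorem~\ref{thm:1} takes a combinatorial form.

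\begin{theorem}\label{thm:2}
Consider three bases of any matroid, and assume that their multidegree is irreducible. Suppose that there are no three pairwise disjoint sets of slack one, or that there are no three sets of slack one with pairwise disjoint complements. Then every triple of bases with the same multiset union can be reached by quadratic moves.
\end{theorem}

\noindent
The simplest sets of slack one are the singletons $\{e\}$ with $w_e = k-1$ and the complements $G \setminus \{e\}$ with $w_e = 1$.

Much of the earlier work restricts the matroid. The conjecture holds for graphic matroids~\cite{Blasiak}, for matroids of rank three~\cite{Kashiwabara}, for sparse paving matroids~\cite{Bonin}, and for paving matroids~\cite{YuYuen}. For arbitrary matroids, \cite{LM} proves it up to saturation, and \cite{Lason} proves it in all degrees that are large in terms of the rank. Two stronger forms are false. The binomials given by symmetric exchanges need not generate $I_M$~\cite{Larson}, and $I_M$ need not have a quadratic Gr\"obner basis~\cite{BCLLM,DFMR}. Our theorems restrict the multidegree instead, and they apply in degree three whatever the rank.

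As in \cite{Blasiak} and \cite{Lason}, we study the graph on bases in which two bases are adjacent when they occur in a common splitting. The question of when two splittings can be made to share a basis, which underlies \S\ref{sec:linking}, is raised in \cite{Lason}. The closure argument in \S\ref{sec:moving} is modelled on the augmenting path proof of the matroid partition theorem~\cite{Edmonds1}.

The paper has four further sections. Section~\ref{sec:background} fixes notation and translates the problem into one about partitions. In \S\ref{sec:linking}, we give a criterion for two neighbouring bases to be equivalent. Section~\ref{sec:moving} shows, by counting, that the resulting exchanges reach every element. The main theorems are proved in \S\ref{sec:proofs}.

\section{Background and Notation}\label{sec:background}

We write $Z+x$ for $Z \cup \{x\}$ and $Z-x$ for $Z \setminus \{x\}$. Standard facts about matroids can be found in \cite{Oxley}.

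\subsection{Toric Ideals}

Fix a degree $k \geq 3$ and a multidegree $w$. The corresponding graded piece of $I_M$ is spanned by the differences of monomials of multidegree $w$. The part generated in lower degrees is spanned by those differences in which the two monomials share a variable. Join two monomials of multidegree $w$ when they share a variable. It follows that $I_M$ has a minimal generator of multidegree $w$ exactly when this graph is disconnected. When $k=3$, adjacent monomials differ by a quadratic move.

\begin{lemma}\label{lem:reduce}
Let $Z \subseteq G$ have slack zero. Suppose that quadratic moves connect all lists of $k$ bases of $M|Z$ with multidegree $w|_Z$, and all lists of $k$ bases of $M/Z$ with multidegree $w|_{G \setminus Z}$. Then they connect all lists of $k$ bases of $M$ with multidegree $w$.
\end{lemma}

\begin{proof}
Each basis in a list of multidegree $w$ meets $Z$ in exactly $\rk(Z)$ elements. Hence such a list is the same thing as a list for $M|Z$ together with a list for $M/Z$. A quadratic move on either of these is a quadratic move for $M$.
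\end{proof}

\begin{conventions}\label{con:E}
Until the end of \S\ref{sec:moving}, the multidegree $w$ is irreducible, $k \geq 3$, and $q := k-1$. We assume that $M$ has rank $r \geq 1$. We replace each $e \in G$ by $w_e$ parallel copies and continue to write $M$ for the resulting matroid. Its ground set $E$ has $kr$ elements and is a disjoint union of $k$ bases. In particular, there are no loops.

The slack of $Z \subseteq E$ is $s(Z) = k\rk(Z) - |Z|$. A set of slack zero is a flat, so it is a union of parallel classes. Therefore $\varnothing$ and $E$ are the only subsets of $E$ with slack zero.
\end{conventions}

A basis is \emph{good} if it occurs in a partition of $E$ into $k$ bases. Let $\sim$ be the equivalence relation on good bases generated by occurring in a common partition. Every monomial of multidegree $w$ comes from a partition of $E$. Thus, if $\sim$ has only one class, then $I_M$ has no minimal generator of multidegree $w$.

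\subsection{Sparse Sets}

We use two theorems of Edmonds.
\begin{enumerate}
\item[(E1)] Given matroids $N_1, \dotsc, N_q$ on a common ground set, a set $S$ can be partitioned into sets $I_1, \dotsc, I_q$ with $I_j$ independent in $N_j$ if and only if $|Z| \leq \sum_j \rk_{N_j}(Z)$ for all $Z \subseteq S$; see \cite{Edmonds1,Edmonds2}.
\item[(E2)] If $f$ is an increasing, submodular, integer-valued function on the subsets of $E$, then the sets $I$ satisfying $|Z| \leq f(Z)$ for all nonempty $Z \subseteq I$ are the independent sets of a matroid; see \cite{Edmonds2} or \cite[\S 11.1]{Oxley}.
\end{enumerate}

A set $S \subseteq E$ is \emph{sparse} if $|Z| \leq q\rk(Z)$ for all $Z \subseteq S$. By (E1), a basis is good if and only if its complement is sparse. A subset $Z$ of a sparse set is \emph{tight} if $|Z| = q\rk(Z)$. By submodularity, the tight subsets of a sparse set $S$ are closed under union and intersection. We write $\Phi(S)$ for the largest one.

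\begin{lemma}\label{lem:sparse}
Let $S$ be sparse and set $\Phi := \Phi(S)$.
\begin{enumerate}
\item For $x \notin S$, the set $S+x$ is sparse if and only if $x \notin \cl(\Phi)$.
\item Every nonempty $Z \subseteq S \setminus \Phi$ satisfies $|Z| \leq q\rk_{M/\Phi}(Z) - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z \subseteq S$, the inequality $|Z|+1 > q\rk(Z+x)$ holds exactly when $Z$ is tight and $x \in \cl(Z)$. This gives (1). In (2), the set $Z \cup \Phi$ is not tight, so $|Z| + q\rk(\Phi) \leq q\rk(Z \cup \Phi) - 1$.
\end{proof}

Let $L$ be the matroid on $E$ obtained from (E2) with $f = q\rk - 1$. A set $S$ is independent in $L$ exactly when it is sparse and $\Phi(S) = \varnothing$. A minimal nonempty tight subset of a sparse set is a circuit of $L$. Conversely, a circuit $D$ of $L$ has at least two elements because $q \geq 2$. For $x \in D$, the inequalities $q\rk(D) \leq |D| = |D-x|+1 \leq q\rk(D-x)$ then give
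\begin{equation}\label{eq:circuit}
|D-x| = q\rk(D-x) - 1 \qquad \text{and} \qquad x \in \cl(D-x).
\end{equation}

\section{Linking Neighbouring Bases}\label{sec:linking}

The aim of this section is to compare two good bases that differ in one element. A \emph{frame} is a spanning set $T \subseteq E$ with $r+1$ elements whose complement is sparse. It contains a unique circuit $C(T)$. By Lemma~\ref{lem:sparse}, the good bases inside $T$ are the sets $T-x$ for which $x \in C(T)$ lies outside the closure of $\Phi(E \setminus T)$.

For subsets $X$ and $Y$ of a matroid $N$, set
\[
\sqcap_N(X,Y) := \rk_N(X) + \rk_N(Y) - \rk_N(X \cup Y).
\]
The sets are \emph{skew} if this number is zero. In this section, contracted elements are kept as loops.

\begin{lemma}\label{lem:skew}
Let $N$ be a matroid of rank $d \geq 1$. Let $S$ be a set of $qd-1$ elements such that $|Z| \leq q\rk_N(Z)-1$ for all nonempty $Z \subseteq S$. Call $A \subseteq S$ \emph{admissible} if it is independent and $S \setminus A$ is a disjoint union of $q-1$ bases. Suppose that the closure of every admissible set contains $X$ or contains $Y$. Then $X$ and $Y$ are skew in $N$.
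\end{lemma}

\begin{proof}
By (E1), an admissible set $A$ exists. Its closure contains $X$ or $Y$, so $X$ and $Y$ are skew in $N/A$. Choose a smallest set $J$ such that $J$ lies in an admissible set and $X$ and $Y$ are skew in $N/J$. We assume that $J \neq \varnothing$ and derive a contradiction.

We first find $z \in J$ and an admissible set $A'$ such that $J-z \subseteq A'$ and $z \notin \cl_N(A')$. Put $g := \rk_{N/J} + (q-1)\rk_N$. Since $J$ lies in an admissible set, we have $|Z| \leq g(Z)$ for all $Z \subseteq S \setminus J$. By submodularity, there is a largest subset $W \subseteq S \setminus J$ with $|W| = g(W)$. If $J \subseteq \cl_N(W)$, then $\rk_{N/J}(W) = \rk_N(W) - |J|$. This gives $|W \cup J| = q\rk_N(W \cup J)$, contrary to the hypothesis on $S$. Hence some $z \in J$ lies outside $\cl_N(W)$.

The inequality $|Z| \leq g(Z)$ now holds for all $Z \subseteq (S \setminus J)+z$. By (E1), this set can be partitioned into an independent set $I$ of $N/J$ and $q-1$ independent sets of $N$. It has $qd - |J|$ elements, so all of these sets are bases of their matroids. Since $z$ is a loop of $N/J$, it is not in $I$. Thus $A' := I \cup (J-z)$ is admissible and $A'+z$ is a basis of $N$, as required.

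By symmetry, we may assume that $X \subseteq \cl_N(A')$. Let $\rho$ be the rank function of $N' := N/(J-z)$. We have $\rho(z) = 1$ and $\rho(X+z) = \rho(X)+1$. Submodularity gives
\begin{align*}
0 = \sqcap_{N/J}(X,Y) &= \rho(X+z) + \rho(Y+z) - \rho\bigl((X \cup Y)+z\bigr) - 1 \\
&= \rho(X) + \rho(Y+z) - \rho\bigl((X \cup Y)+z\bigr) \\
&\geq \rho(X) + \rho(Y) - \rho(X \cup Y).
\end{align*}
Therefore $X$ and $Y$ are skew in $N'$, which contradicts the choice of $J$.
\end{proof}

\begin{proposition}\label{pro:link}
Let $T$ be a frame and set $\Phi := \Phi(E \setminus T)$. If two nonloops $u$ and $v$ lie in the same connected component of $(M/\Phi)|C(T)$, then $T-u \sim T-v$.
\end{proposition}

\begin{proof}
Partition $C(T) \setminus \cl(\Phi)$ into the set $X$ of all $x$ with $T-x \sim T-u$ and its complement $Y$. Set $N := M/\Phi$ and $S := E \setminus (T \cup \Phi)$. The matroid $N$ has rank $d = r - \rk(\Phi) \geq 1$, and $|S| = qd-1$. By Lemma~\ref{lem:sparse}, the set $S$ satisfies the inequalities in Lemma~\ref{lem:skew}.

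Suppose that the closure in $N$ of some admissible set $A$ misses an element $x \in X$ and an element $y \in Y$. Partition $S \setminus A$ into bases $P_2, \dotsc, P_q$ of $N$. Using (E1), partition $\Phi$ into bases $F_1, \dotsc, F_q$ of $M|\Phi$. For $z = x$ and for $z = y$, the sets
\[
T-z, \qquad (A \cup F_1)+z, \qquad P_2 \cup F_2, \quad \dotsc, \quad P_q \cup F_q
\]
partition $E$ into $k$ bases. Since $q \geq 2$, the two partitions share the basis $P_2 \cup F_2$. This gives $T-x \sim T-y$, a contradiction.

Lemma~\ref{lem:skew} now shows that $X$ and $Y$ are skew in $M/\Phi$. Hence $X$ is a union of connected components of $(M/\Phi)|C(T)$. It contains $u$, so it contains $v$.
\end{proof}

\begin{example}\label{exa:free}
Call a frame $T$ \emph{free} if $\Phi(E \setminus T) = \varnothing$. A circuit is connected, so for a free frame the bases $T-x$ with $x \in C(T)$ are all good and all equivalent. We refer to their common class as the class of $T$.
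\end{example}

\section{Moving a Frame}\label{sec:moving}

This section determines how far the exchanges in Proposition~\ref{pro:link} can travel. A \emph{state} is a pair $(B,u)$ in which $B$ is a good basis and $u \in E \setminus B$. To a state we associate:
\begin{itemize}
\item the frame $T := B+u$, its complement $S$, and the set $\Phi := \Phi(S)$;
\item the smallest tight subset $D$ of $E \setminus B$ that contains $u$;
\item the connected component $K$ of $u$ in $(M/\Phi)|C(T)$.
\end{itemize}
The set $D$ exists because $E \setminus B$ is tight. By Lemma~\ref{lem:sparse}, the element $u$ is not a loop of $M/\Phi$. It is spanned by $C(T)-u$, so we have
\begin{equation}\label{eq:K}
u \in \cl_{M/\Phi}(K-u) \qquad \text{and} \qquad K-u \subseteq B.
\end{equation}

We allow two kinds of \emph{step}:
\begin{enumerate}
\item[(I)] replace $(B,u)$ by $(B,y)$ for some $y \in D$;
\item[(II)] replace $(B,u)$ by $(T-x,x)$ for some $x \in K$.
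\end{enumerate}
Steps of type (I) do not change $B$. Steps of type (II) do not change $T$, $S$ or $\Phi$, and they preserve the class of $B$ by Proposition~\ref{pro:link}. A state is \emph{minimal} if $|\Phi|$ is as small as possible among the states whose basis is equivalent to $B$.

\begin{lemma}\label{lem:minimal}
For a minimal state, the set $D$ is a circuit of $L$ disjoint from $\Phi$. Every step from a minimal state leads to a minimal state with the same set $\Phi$.
\end{lemma}

\begin{proof}
Let $y \in D$. A tight subset of $E \setminus B$ that avoids $y$ does not contain $D$, so it also avoids $u$. Hence $\Phi\bigl((E \setminus B)-y\bigr) \subseteq \Phi - y$. Minimality forces $y \notin \Phi$ and $\Phi\bigl((E \setminus B)-y\bigr) = \Phi$. This proves that $D \cap \Phi = \varnothing$, and it proves the assertion about steps. A proper tight subset of $D$ avoids $u$, so it lies in $D \cap \Phi$. Thus $D$ is a minimal nonempty tight set.
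\end{proof}

\begin{proposition}\label{pro:escape}
Assume that $E$ does not contain $k$ pairwise disjoint sets of slack one. Fix a minimal state, and let $Z$ be the set of elements $u$ occurring in the states $(B,u)$ reachable from it. Then $Z = E$ and $\Phi = \varnothing$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimal}, all reachable states are minimal and have the same set $\Phi$. In particular, $Z \cap \Phi = \varnothing$, so it suffices to prove that $Z = E$. For each reachable state, both $D$ and $K$ lie in $Z$. The argument has three parts.

\smallskip
\noindent\emph{$(1)$ Two spanning sets.}
A step of type (I) replaces $S \cap Z$ by $\bigl((S \cap Z)+u\bigr)-y$. Here $u$ and $y$ lie in the circuit $D \subseteq (S \cap Z)+u$ of $L$. Thus $\cl_L(S \cap Z)$ is the same for all reachable states. It contains the element $u$ of each such state, so it contains $Z$. The set $S \cap Z$ avoids $\Phi$, so it is independent in $L$. Therefore $S \cap Z$ is a basis of $L|Z$.

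Similarly, \eqref{eq:K} shows that $T \cap Z$ and $B \cap Z$ have the same closure in $M/\Phi$. Each step fixes $B$ or fixes $T$, so this closure is the same for all reachable states. It therefore contains $Z$. Setting $\rho := \rk_{M/\Phi}(Z)$, we obtain
\begin{equation}\label{eq:span}
|T \cap Z| = |B \cap Z| + 1 \geq \rho + 1.
\end{equation}

\smallskip
\noindent\emph{$(2)$ A partition of $Z$.}
From now on, $S$ and $T$ belong to the initial state. Let $Y_1, \dotsc, Y_m$ be the maximal nonempty subsets $Y \subseteq S \cap Z$ satisfying $|Y| = q\rk(Y)-1$. If two sets satisfying this equation meet, then submodularity and the independence of $S \cap Z$ in $L$ show that their union satisfies it too. Hence the $Y_i$ are pairwise disjoint.

For $x \in T \cap Z$, let $D_x$ be the fundamental circuit of $x$ with respect to the basis $S \cap Z$ of $L|Z$. By \eqref{eq:circuit}, the set $D_x - x$ lies in a unique $Y_i$, and $x \in \cl(Y_i)$. Let $Z_i$ consist of $Y_i$ together with all $x \in T \cap Z$ assigned to it in this way.

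Every element of $Z$ lies in the circuit $D$ of some reachable state, so $L|Z$ has no coloops. Consequently, every element of $S \cap Z$ lies in some $D_x$. It follows that $Z_1, \dotsc, Z_m$ partition $Z$.

\smallskip
\noindent\emph{$(3)$ The count.}
Set $r_i := \rk(Y_i) = \rk(Z_i)$ and $\delta := \sum_i r_i - \rho$. Applying Lemma~\ref{lem:sparse} to $S \cap Z$ gives $\sum_i (qr_i - 1) \leq q\rho - 1$. In other words, $q\delta \leq m-1$. We also have
\[
|T \cap Z_i| = \bigl(kr_i - s(Z_i)\bigr) - (qr_i - 1) = r_i + 1 - s(Z_i).
\]
Summing over $i$ and using \eqref{eq:span}, we find that
\begin{equation}\label{eq:count}
\sum_{i=1}^{m} \bigl(s(Z_i) - 1\bigr) \leq \delta - 1 \leq \frac{m-1}{q} - 1 .
\end{equation}
Suppose that $Z \neq E$. Every $Z_i$ then has positive slack, so the left side of \eqref{eq:count} is nonnegative and $m \geq q+1$. Moreover, at most $\frac{m-1}{q}-1$ of the $Z_i$ have slack greater than one. The number with slack exactly one is therefore at least
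\[
m + 1 - \frac{m-1}{q} = 2 + \frac{(q-1)(m-1)}{q} \geq q+1 = k.
\]
This contradicts the assumption.
\end{proof}

\section{Connecting the Partitions}\label{sec:proofs}

We now show that free frames exist in every class and that any two of them can be brought together. In the next statement, Conventions~\ref{con:E} remain in force.

\begin{theorem}\label{thm:connected}
If $E$ does not contain $k$ pairwise disjoint sets of slack one, then all good bases are equivalent.
\end{theorem}

\begin{proof}
Every class has a minimal state. By Proposition~\ref{pro:escape}, the frame of such a state is free. For a free frame $T$ and an element $x \in C(T)$, write $D(T,x)$ for the set $D$ of the state $(T-x,x)$. It is the unique circuit of $L$ in $(E \setminus T)+x$. By Lemma~\ref{lem:minimal}, for each $y \in D(T,x)$ the set $(T-x)+y$ is a free frame in the class of $T$.

Suppose that there is more than one class. Choose free frames $T$ and $T'$ in different classes whose symmetric difference $\Delta$ is as small as possible. The set $\Delta$ is nonempty. We establish two properties of any such pair.

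First, we have $C(T) = C(T')$. Otherwise, there is an element $x \in C(T) \setminus T'$. The set $E \setminus T'$ is independent in $L$, so $D(T,x)$ contains some $y \in T'$. Since $y \neq x$, we have $y \in T' \setminus T$. The frame $(T-x)+y$ is then closer to $T'$, a contradiction.

Second, we have $D(T,x) = D(T',x)$ for all $x \in C(T)$. Otherwise, the uniqueness of these circuits gives elements $y \in D(T,x) \cap (T' \setminus T)$ and $y' \in D(T',x) \cap (T \setminus T')$. The frames $(T-x)+y$ and $(T'-x)+y'$ then have symmetric difference $\Delta \setminus \{y,y'\}$, again a contradiction.

Now fix $x \in C(T)$. By these two properties, the states $(T-x,x)$ and $(T'-x,x)$ have the same sets $K$ and $D$, and both sets avoid $\Delta$. Any step can therefore be applied to the two states at once. The result is a pair of states with the same distinguished element, whose frames are free, lie in different classes, and have symmetric difference $\Delta$. The two properties apply to this new pair as well. By induction, no state reachable from $(T-x,x)$ has its distinguished element in $\Delta$. This contradicts Proposition~\ref{pro:escape}.
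\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $I_M \neq 0$, both $M$ and its dual have positive rank. Form the set $E$ as in Conventions~\ref{con:E}. The existence of a minimal generator implies that $\sim$ has more than one class. By Theorem~\ref{thm:connected}, there are $k$ pairwise disjoint subsets of $E$ with slack one.

Each of these sets is a flat. Otherwise, adding one element of its closure would produce a set of slack zero, namely $E$. This would leave a single element for the other $k-1 \geq 2$ nonempty sets. The $k$ sets are therefore unions of parallel classes, and they correspond to pairwise disjoint subsets of $G$ with slack one. This proves (1).

For (2), return to the matroid on $G$. Taking complements of bases identifies $I_M$ with the toric ideal of the dual matroid $M^*$. In degree $k$, it replaces $w_e$ by $k - w_e$. The slack of $Z$ for the dual data is
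\[
k\bigl(|Z| - r + \rk(G \setminus Z)\bigr) - \sum_{e \in Z} (k - w_e) = s(G \setminus Z).
\]
Hence the dual multidegree is irreducible, and (1) for $M^*$ is (2) for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Theorem~\ref{thm:1}, the ideal $I_M$ has no minimal cubic generator in the given multidegree. The graph on the monomials of this multidegree is therefore connected. Its edges are quadratic moves.
\end{proof}

\begin{example}
Let three bases cover $G$, with no element in all three and at most two elements in two of them. Suppose that every proper flat of rank at least two has slack at least two, and that $M$ is simple. The multidegree is then irreducible. Its only sets of slack one are the at most two repeated singletons and complements of singletons. Theorem~\ref{thm:2} applies, whatever the rank of $M$ and whether or not $M$ is representable.
\end{example}

\begin{remark}\label{rem:limit}
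The proof needs a free frame, and a free frame need not exist. For instance, take $k=3$. A free frame must contain a copy of every element with $w_e = 2$, because two parallel copies in its complement form a tight set. This is impossible if there are more than $r+1$ such elements. Proposition~\ref{pro:link} still applies, but it only links elements in one component of $(M/\Phi)|C(T)$. When both configurations in Theorem~\ref{thm:1} occur, our argument does not decide whether $I_M$ has a minimal generator in that multidegree.
\end{remark}

\end{document}
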